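\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}

\title{Dynamic scaling in coalescing ballistic annihilation\\ with continuous velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ballistic annihilation with a continuous velocity distribution, the particle density and the typical speed are conjectured to decay like $t^{-\alpha}$ and $t^{-\beta}$ with $\alpha+\beta=1$. The exponents and the scaling limit should be the same for all velocity densities that are regular at zero. We prove this for a coalescing variant in which a collision destroys both particles with a small probability $\theta$ and otherwise spares the slower one. Uniform and Gaussian velocities are included. The exponent is anomalous: it increases strictly with $\theta$. We also show that thinning reduces a two-parameter family of coalescence rules to this one-parameter family. In particular, coalescence decided by a fair coin, thinned by one half, is ballistic annihilation. Scaling for pure annihilation, $\theta=1$, remains open.
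\end{abstract}

\section{Introduction}

In \emph{ballistic annihilation} (BA), particles start from random points of the real line, travel at constant random velocities, and disappear in pairs when they meet. We take the starting points to be a Poisson process and the velocities to have a density. The \emph{speed} of a particle is the absolute value of its velocity, and the words \emph{faster} and \emph{slower} always refer to speed. We study the long-time behavior of a version of BA in which one of two colliding particles may survive (see \eqref{eq:rules}).

Much is known when there are few velocities. Elskens and Frisch solved the two-velocity case \cite{EF}. Haslegrave, Sidoravicius, and Tournier established the phase transition and the decay rates for three symmetric velocities \cite{HST}. Benitez, Junge, Lyu, Redman, and Reeves located the transition for coalescing rules \cite{BJLRR}, and rules under which a stationary particle can survive a collision were added in \cite{ADJLPR}. These results rest on identities that are special to two or three velocities.

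With a velocity density, the system is expected to cool down in a self-similar way. This picture is due to Ben-Naim, Redner, and Leyvraz \cite{BRL}. It is supported by simulations and by the Boltzmann approximation \cite{RDP,KS,Trizac}. The rigorous work on continuous velocities in \cite{ST,BM,Meisel} concerns survival and finite systems, and does not give decay exponents.

\subsection{Notation and key quantities}

A particle is a point $(x,v)$, located at $x+vt$ for as long as it lives. The particles form a Poisson process with intensity $f(v)\,dx\,dv$. We do not normalize $f$, and we write $m_k=\int|v|^kf(v)\,dv$. Call $f$ \emph{regular} if
\[
 f\text{ is bounded},\qquad m_0+m_2<\infty,\qquad f(0)>0,\qquad f(v)=f(0)+O(|v|).
\]
No symmetry is assumed. Let $\rho(t)$ be the density of living particles at time $t$ and $\bar v(t)$ their mean speed. The prediction of \cite{BRL} is that
\begin{equation}\label{eq:conj}
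 \rho(t)\sim C_1t^{-\alpha},\qquad \bar v(t)\sim C_2t^{-\beta},\qquad \alpha+\beta=1 .
\end{equation}
Rey, Droz, and Piasecki conjectured that all velocity densities that are positive and regular at zero share the same exponents and the same scaling limit \cite{RDP}. If the long-time behavior depended on $f$ only through $f(0)$, dimensional analysis would force $\alpha=1/2$. Simulations give $\alpha\approx0.8$ instead \cite{RDP,Trizac}. An exponent that departs from its dimensional value in this way is called \emph{anomalous}.

\subsection{Coalescence with continuous velocities}

Fix $a,b\ge0$ with $2a+b\le1$. Each collision is resolved independently by the rule
\begin{equation}\label{eq:rules}
 \text{faster}-\text{slower}\implies
 \begin{cases}
 \text{faster survives},& \text{with probability } a,\\
 \text{neither survives},& \text{with probability } b,\\
 \text{slower survives},& \text{with probability } 1-a-b .
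 \end{cases}
\end{equation}
The \emph{$\theta$-process} is the case $a=0$, $b=\theta$. For $\theta=1$ it is BA. For $\theta=0$ and positive velocities it is the traffic model of \cite{BKR}. Our main result proves both conjectures above for the $\theta$-process with small $\theta$.

\begin{theorem}\label{thm:main}
There are constants $\theta_*,\nu>0$ and a function $\alpha\colon[0,\theta_*]\to[1/2,1)$ with the following properties. For each regular $f$ there is $\theta_f\in(0,\theta_*]$ such that \textup{(i)} and \textup{(ii)} hold for the $\theta$-process whenever $0\le\theta\le\theta_f$.
\begin{enumerate}
\item[(i)] With $\alpha=\alpha(\theta)$, $\beta=1-\alpha$, and constants $C_1,C_2>0$ depending on $f$ and $\theta$,
\[
 \rho(t)=C_1t^{-\alpha}\bigl(1+O(t^{-\nu})\bigr),\qquad
 \bar v(t)=C_2t^{-\beta}\bigl(1+O(t^{-\nu})\bigr).
\]
\item[(ii)] List the positions $Y_i$ and velocities $V_i$ of the particles alive at time $t$ from left to right, with index $0$ given to a typical particle (the Palm distribution). As $t\to\infty$, the sequence
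\[
 \bigl(V_i/\bar v(t),\ \rho(t)(Y_i-Y_{i-1})\bigr)_{i\in\mathbb Z}
\]
converges in distribution to a stationary Markov chain whose law depends only on $\theta$.
\item[(iii)] The function $\alpha$ is Lipschitz and strictly increasing, and
\[
 \alpha(\theta)=\tfrac12+\alpha_1\theta+O(\theta^2),
\]
where $\alpha_1\in[5/16,3/8]$ is given by \eqref{eq:alpha1}.
\end{enumerate}
\end{theorem}

Our second result needs no small parameter. It shows that the $\theta$-processes account for all of the rules \eqref{eq:rules}.

\begin{theorem}\label{thm:thin}
Suppose $m_0+m_1<\infty$. Run the process with rule \eqref{eq:rules} up to a fixed time $t$, and then keep each living particle independently with probability $1-a$. The result has the law at time $t$ of the $\theta$-process with intensity $(1-a)f$, where
\[
 \theta=\frac{a+b}{1-a}.
\]
\end{theorem}

Multiplying $f$ by a constant only rescales space and time. So \eqref{eq:conj} holds for every rule \eqref{eq:rules} with $a+b$ small, with exponent $\alpha((a+b)/(1-a))$. At the other extreme, the rules that treat the two particles alike have $2a+b=1$, and all of them are equivalent to BA. Blythe, Evans, and Kafri found such an equivalence for the densities of two-velocity systems, and asked for an extension of their approach to more velocities \cite{BEK}. The analogous thinning relation for random walks is classical \cite{Arratia}.

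We know of no earlier proof of anomalous scaling for a ballistic reaction system with a regular velocity density. Our threshold $\theta_f$ is small, however, and the proof does not reach $\theta=1$. The conjectures of \cite{BRL,RDP} for BA itself therefore remain open.

\subsection{Proof methods}

Let $Z_t$ be the intensity of living particles of velocity $0$ at time $t$. The particles that matter at time $t$ have speeds of order $\delta$, where $t\delta^2Z_t=1$, and are at distances of order $t\delta$. A particle of velocity $0$ is hit at a rate of order $1/t$, and each hit kills it with probability $\theta$. Thus $Z_t$ should decay like a power of $t$, and this is the source of the anomalous exponent. To obtain an exact power, we must show that the rescaled process converges.

As in \cite{Piasecki,HST,BJLRR}, we start from the fact that a living particle separates the system into independent halves. This gives closed equations for two kernels. The first, $W$, describes neighboring survivors. Its equation is a version of the one found by Piasecki for BA \cite{Piasecki}, and it is well suited to large speeds and distances. The second, $G$, describes arbitrary pairs of survivors. When $\theta=0$, its equation is closed on every bounded range of speeds, and there it shows that the process forgets its past. Theorem \ref{thm:thin} follows from the equation for $G$ alone.

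For Theorem \ref{thm:main} we iterate the operation of multiplying time by $4$ and rescaling, as in the renormalization method of \cite{BKL}. The main step, Proposition \ref{prop:contract}, shows that this operation is a contraction except in the direction of a change of units. Its proof uses $W$ outside a bounded region and $G$ inside it. The delicate point is that the killing rates of two very slow particles must agree so closely that their differences are summable over all earlier time scales. This is the subject of Lemma \ref{lem:row}.

\subsection{Deciding collisions}\label{sec:marks}

A particle is \emph{alive at time $t$} if it was not destroyed before time $t$. Call $z\in\mathbb R$ \emph{free} up to time $t$ if $x+vs\ne z$ for all Poisson particles $(x,v)$ and all $s\le t$. This has probability $e^{-tm_1}$, so by ergodicity there are free points arbitrarily far away in both directions. Particles on opposite sides of a free point do not interact. Hence, up to time $t$, the process splits into finite systems and is well defined. Triple collisions and ties in speed have probability zero.

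In the $\theta$-process we can decide reactions in advance. Mark each particle \emph{lethal} independently with probability $\theta$. In a collision the faster particle is destroyed, and the slower one is destroyed exactly when the faster one is lethal. No mark is used twice, so this agrees with \eqref{eq:rules}.

When $\theta=0$, the fate of a particle depends only on slower particles. The process is then defined for every bounded $f$, integrable or not.

\subsection{Organization}

Section \ref{sec:rec} derives the equations for the kernels and proves Theorem \ref{thm:thin}. Section \ref{sec:prop} introduces the rescaled process and shows that it comes close to the self-similar process with $\theta=0$. Section \ref{sec:contract} proves the contraction. Section \ref{sec:main} combines these results to prove Theorem \ref{thm:main}.

\section{Recursion}\label{sec:rec}

Let $D_t=\{(u,v,x):x>0,\ x\ge(u-v)t\}$. For $(u,v,x)\in D_t$, consider the system made of the two \emph{ends} $(0,u)$ and $(x,v)$ and the Poisson particles that start in $(0,x)$. Set
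\begin{align*}
 G_t(u,v,x)&=f(v)\,\P(\text{both ends are alive at time }t),\\
 W_t(u,v,x)&=f(v)\,\P(\text{both ends and no other particles are alive at time }t).
\end{align*}
Both kernels are zero off $D_t$. Using a subscript to restrict the starting points of the Poisson particles, set also
\[
 R_t(u)=\P\bigl((0,u)\text{ is alive at time }t\bigr)_{(0,\infty)},\qquad
 L_t(v)=f(v)\,\P\bigl((0,v)\text{ is alive at time }t\bigr)_{(-\infty,0)}.
\]
We multiply kernels and apply them to functions by
\[
 (PP')(u,v,x)=\iint P(u,w,y)P'(w,v,x-y)\,dw\,dy,\qquad
 (PR)(u)=\iint P(u,w,y)R(w)\,dw\,dy,
\]
and similarly for $LP$. Products of kernels supported on $D_t$ are supported on $D_t$. All intermediate velocities in such a product lie in $[u-x/t,\,v+x/t]$.

\begin{proposition}\label{prop:factor}
Suppose $0<m_0+m_1<\infty$. Under the rule \eqref{eq:rules}, the particles alive at time $t$ have correlation functions
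\begin{equation}\label{eq:corr}
 L_t(v_1)\prod_{i=1}^{n-1}G_t(v_i,v_{i+1},x_{i+1}-x_i)\,R_t(v_n),\qquad x_1<\dots<x_n .
\end{equation}
With $W_t$ in place of $G_t$, this is the intensity of $n$ consecutive living particles. Moreover,
\begin{gather}
 G_t=W_t+W_tG_t=W_t+G_tW_t,\label{eq:GW}\\
 R_t=W_tR_t,\qquad L_t=L_tW_t,\qquad \lim_{x\to\infty}G_t(u,v,x)=R_t(u)L_t(v).\label{eq:RW}
\end{gather}
\end{proposition}

\begin{proof}
Every collision destroys a particle, so nothing crosses the path of a living particle. Add particles at $x_1<\dots<x_n$ and cut the line at these points. The added particles are all alive at time $t$ if and only if the ends of each of the $n+1$ pieces are alive when that piece evolves alone. The pieces are independent. The Mecke formula \cite[Chapter 4]{LP} now gives the first two claims.

Decomposing according to the living particle nearest to an end gives \eqref{eq:GW} and the first two identities in \eqref{eq:RW}. On a half-line such a particle exists, because infinitely many particles meet no other trajectory up to time $t$. For the limit, note that as $x\to\infty$ there are free points in both $(x/4,x/2)$ and $(x/2,3x/4)$ with probability tending to one. In that case, for large $x$, the fates of the two ends are decided by the independent systems on $[0,x/2]$ and $(x/2,x]$.
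\end{proof}

Define the collision kernel
\[
 B_t(u,v)=(u-v)_+\,G_t\bigl(u,v,(u-v)t\bigr)=(u-v)_+\,W_t\bigl(u,v,(u-v)t\bigr).
\]
The two expressions agree because almost surely no third particle passes through the point where the ends meet. In products, $B_t$ stands for the kernel with mass $B_t(u,v)$ at $x=(u-v)t$. We split it according to whether the left or the right particle is faster:
\[
 B^+=B\,\ind\{u>|v|\},\quad B^-=B\,\ind\{v<-|u|\},\qquad
 H=B^++\theta B^-,\quad \tilde H=B^-+\theta B^+ .
\]

\begin{lemma}\label{lem:eq}
The $\theta$-process satisfies the following equations in integrated form, the first and last at points of $D_t$:
\begin{gather}
 \partial_tG=-HG-G\tilde H,\qquad G_0(u,v,x)=f(v),\label{eq:G}\\
 \partial_tR=-HR,\qquad \partial_tL=-L\tilde H,\label{eq:R}\\
 \partial_tW=(1-\theta)(B^-W+WB^+)+\theta\,WBW.\label{eq:W}
\end{gather}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:G} and \eqref{eq:R}]
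We partition on the first collision that destroys an end. An interior particle $(y,w)$ reaches the left end at time $s=y/(u-w)$. By the argument for Proposition \ref{prop:factor}, the intensity of such particles for which all three are alive at time $s$, multiplied by $f(v)$, is
\[
 G_s(u,w,y)\,G_s(w,v,x-y)\,dw\,dy .
\]
The left end is then destroyed with probability $1$ if it is the faster particle, and with probability $\theta$ otherwise. Substituting $dy=(u-w)\,ds$ gives the term $HG$. The right end gives $G\tilde H$. The same computation on a half-line gives \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:W}]
Once only the ends are alive, this remains so until they meet. We partition on the collision that produces this situation. Either the last interior particle hits a slower end, which survives, or the last two interior particles annihilate each other. The same substitution turns these cases into the terms of \eqref{eq:W}.
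\end{proof}

For $\theta=0$ and $t>0$, the identities \eqref{eq:GW} and \eqref{eq:G}--\eqref{eq:W} at given arguments involve only particles of bounded speed. By truncation they hold for every bounded $f$.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Under \eqref{eq:rules} the faster particle dies with probability $1-a$ and the slower one with probability $a+b$. So the proof of \eqref{eq:G} gives the same equation with its right side multiplied by $1-a$. The right side is quadratic in $G$. Hence $(1-a)G$ solves \eqref{eq:G} with initial value $(1-a)f$.

There is only one solution with values in $[0,f(v)]$. Indeed, given two, let $\phi(x)$ be the supremum of $|G_t-G'_t|(u,v,y)/f(v)$ over all $t,u,v$ and $y\le x$. Integrating over $y$ instead of $s$ in \eqref{eq:G} gives $\phi(x)\le4m_0\int_0^x\phi$, so $\phi=0$.

Thus $(1-a)G$ is the kernel of the $\theta$-process with intensity $(1-a)f$. By \eqref{eq:corr} and the limit in \eqref{eq:RW}, the $n$-point correlation function of that process is $(1-a)^n$ times the original one. The same is true of the thinned process. These correlation functions are bounded by those of a Poisson process, so they determine the law \cite[Chapter 4]{LP}.
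\end{proof}

\section{Properties of the rescaled process}\label{sec:prop}

From now on we consider only $\theta$-processes. Let $Z_t=R_t(0)L_t(0)$, and let
\[
 E_t(u,v,x)=G_t(u,v,x)-R_t(u)L_t(v)\quad\text{on }D_t,
\]
with $E_t=0$ elsewhere. The \emph{state} of a process is the collection $X=(g,W,r,l,E)$ given by
\[
 g=Z_1,\qquad W=W_1,\qquad r=R_1/R_1(0),\qquad l=L_1/L_1(0),\qquad E=E_1 .
\]
Measuring time in units of $t$, velocity in units of $\delta$, and length in units of $t\delta$ gives the $\theta$-process with intensity $t\delta^2f(\delta v)$. Its state has $g=t\delta^2Z_t$, and we denote this state by $X(t,g)$.

A \emph{step with ratio $\lambda$} is this operation with $t=4$ and $\delta=\lambda$. Write $r_t=R_t/R_1(0)$, $l_t=L_t/L_1(0)$, and $z=\log(Z_1/Z_4)$. The state $X^+$ after the step is given by
\begin{equation}\label{eq:step}
 g^+=4\lambda^2e^{-z}g,\qquad W^+(u,v,x)=4\lambda^2W_4(\lambda u,\lambda v,4\lambda x),\qquad
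 r^+(u)=\frac{r_4(\lambda u)}{r_4(0)} .
\end{equation}
Here $E$ transforms like $W$, and $l$ like $r$. Let $X^*_g$ be the state for $\theta=0$ and $f\equiv g$, and put $X^*=X^*_1$. A step takes $X^*$ to $X^*_{4\lambda^2}$.

We compare states with the weights
\[
 \omega_p(u,v,x)=x^{-1/4}\,(1+x+|v-u|)^{-p}\,e^{8(v-u-x)},\qquad p\in\{3,4\}.
\]
On $D_1$ we have $v-u\ge-x$, and therefore
\begin{equation}\label{eq:invw}
 1/\omega_p\le Cx^{1/4}e^{18x-|v-u|}.
\end{equation}
For $0<|u|\le1$, put $u_+=\max(u,0)$ and $u_-=\min(u,0)$. The effect of changing the velocity of the left end from $0$ to $u$ is recorded by
\[
 M^u_t(v,x)=\bigl(W_t(u_+,v,x)-W_t(u_-,v,x)\bigr)\,\ind\{(u_+,v,x)\in D_t\}.
\]
The \emph{mirror image} of a statement is obtained by replacing $(u,v,x)$ with $(-v,-u,x)$ in all kernels and exchanging $R(u)$ with $L(-u)$. This preserves $D_t$, $\omega_p$, and the system \eqref{eq:GW}--\eqref{eq:W}. We therefore prove estimates on one side only.

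Let $\Delta$ denote the difference between corresponding quantities for two states $X$ and $X'$. Fix constants $A,K\ge1$, to be chosen in Section \ref{sec:contract}. Let $N_0,N_1,N_2$ be the smallest constants for which the following bounds and their mirror images hold:
\begin{align*}
 &|\Delta r(u)|\le N_0|u|^{1/4}e^{K|u|},\qquad |\Delta E|\le N_0x^{-1/4}e^{K\max(|u|,|v|)}
 &&\text{for }|u|,|v|\le A,\\
 &|\Delta W|\le N_1\omega_4,\quad |\Delta r(u)|\le N_1e^{|u|},\quad |\Delta E|\le N_1x^{-1/4}e^{|u|+|v|}
 &&\text{everywhere},\\
 &|\Delta M^u_1(v,x)|\le N_2|u|^{1/4}\omega_3(0,v,x)&&\text{for }0<|u|\le1 .
\end{align*}
Put $N=N_0+N_1+N_2$ and $\|X-X'\|=|\Delta g|+N$. The results of this section hold for any $A$ and $K$.

\begin{lemma}\label{lem:apriori}
Let $f$ be bounded.
\begin{enumerate}
\item[(i)] Suppose $f\ge1/2$ on $[-200,200]$, and either $\theta=0$ or $\theta m_0$ is below a suitable absolute constant. Then $W_1(u,v,x)\le C\|f\|_\infty e^{-40x}$.
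\item[(ii)] Let $c_f=m_0+m_0m_1+4\|f\|_\infty$. For $0<|u|\le1$ we have $|R_1(u)-R_1(0)|\le c_f|u|$ and $|M^u_1|\le\|f\|_\infty c_f|u|$.
\item[(iii)] $|E_1(u,v,x)|\le C(1+|u|+|v|)/x$, where $C$ depends only on bounds for $\|f\|_\infty$, $m_1$, and $m_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c=200$. Choose $n\ge x/(4c)-2$ intervals of length $2c$ in $(0,x)$, at distance at least $2c$ from one another and from $0$ and $x$. Call an interval occupied if a particle of speed at most $c$ starts in it. These events are independent, and each fails with probability at most $e^{-2c^2}$.

Suppose that exactly the two ends are alive at time $1$. In each occupied interval, follow a particle of speed at most $c$ until it is destroyed. If the other particle survives that collision, it is slower, and we follow it in turn. This path stays within distance $c$ of its starting point, so it cannot reach an end of speed at most $c$. It must therefore stop at a mutual annihilation of interior particles. Different intervals give different annihilations, and each uses a different lethal particle.

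So either at least $n/2$ intervals are unoccupied, or at least $n/2$ interior particles are lethal. The probability of this is at most
\[
 2^ne^{-c^2n}+\exp\bigl(\theta m_0xe^{2c^2}-c^2n\bigr)\le Ce^{-40x}.
\]

(ii) Consider the space-time wedge between the paths of $(0,0)$ and $(0,u)$ for times in $[0,1]$. Its area is $|u|/2$, and crossings of Poisson trajectories have intensity at most $m_0m_1$. So outside an event of probability $c_f|u|$, no trajectory is in the wedge at time $1$, no two cross inside it, and none of speed at most $|u|$ meets it.

In that case, every particle that enters the wedge is faster than the left end, and nothing can stop it before it has crossed the whole wedge. The right end, if present, does not enter the wedge. Thus, for either velocity, the left end survives exactly when no lethal particle enters the wedge, and then the same particles are alive at time $1$.

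(iii) The events that $z$ and $z'$ are free up to time $1$ have covariance at most $\int(|v|-|z-z'|)_+f(v)\,dv$. This has integral $m_2$ in $z'$. Apply Chebyshev's inequality to the measure of the free points in an interval of length $x/4$. It shows that there are none with probability at most $C/x$. For $x\ge4(|u|+|v|)$, the claim now follows as in the proof of \eqref{eq:RW}. For smaller $x$, use $|E_1|\le\|f\|_\infty$.
\end{proof}

In the mirror image of (ii), the factor $f(v)$ adds an error of at most $|f(v)-f(0)|$, which is $O(|v|)$ in all applications.

\begin{lemma}\label{lem:zero}
The state $X^*$ has the following properties.
\begin{enumerate}
\item[(i)] For $t\in[1,4]$, the ratio $W^*_t/\omega_4$ is bounded and tends to zero uniformly as $\max(|u|,|v|)\to\infty$. Also $e^{-4u^2}\le r^*(u)\le1$, $|E^*|\le\ind\{x\le2|u|+2|v|\}$, and $|M_1^{*u}|\le C|u|^{1/4}\omega_3(0,\cdot,\cdot)$.
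\item[(ii)] Let $\theta=0$. Suppose the $f_n$ are uniformly bounded, uniformly Lipschitz at $0$, and converge to $1$ locally uniformly. Then their states $X_n$ satisfy $\|X_n-X^*\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first collect bounds for $\theta=0$ and bounded $f$ with $f\ge1/2$ on $[-200,200]$. The fate of $(0,u)$ up to time $1$ depends only on slower particles that start within distance $2|u|$. Hence $R_1(u)\ge\exp(-4\|f\|_\infty u^2)$, and $E_1=0$ for $x>2|u|+2|v|$.

If only the ends survive, then the slowest interior particle was destroyed by an end. So no interior particle is slower than both ends. Together with Lemma \ref{lem:apriori}(i), this gives
\begin{equation}\label{eq:W0}
 W_1(u,v,x)\le C\min\Bigl\{e^{-40x},\ \exp\Bigl(-x\int_{|w|<\min(|u|,|v|)}f(w)\,dw\Bigr)\Bigr\}.
\end{equation}
Only speeds up to $2+|v|+x$ affect $M_1^u(v,x)$. Truncate $f$ there, apply Lemma \ref{lem:apriori}(ii), and take the geometric mean with \eqref{eq:W0}. This gives
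\begin{equation}\label{eq:M0}
 |M^u_1(v,x)|\le C|u|^{1/2}(2+|v|+x)^{3/2}e^{-20x}.
\end{equation}
Part (i) follows from these bounds, \eqref{eq:invw}, and the identity $W^*_t(u,v,x)=W^*_1(\sqrt t\,u,\sqrt t\,v,x/\sqrt t)$.

For (ii), on bounded sets of arguments all the probabilities depend on the Poisson process in a bounded region, so they converge uniformly. The bounds above show that, for large $n$, the ratios defining $N$ are uniformly small when $x$, $|u|$, or $|v|$ is large. They also show that the ratios containing $|u|^{-1/4}$ are uniformly small when $|u|$ is small.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $f$ be regular and $\xi>0$. There are $t_0,\theta_0>0$ such that
\[
 \|X(t,Z_t/f(0))-X^*\|\le\xi\qquad\text{for all }t\in[t_0,4t_0]\text{ and }\theta\le\theta_0 .
\]
\end{lemma}

\begin{proof}
The rescaled intensity is $f(\delta v)/f(0)$ with $\delta=(tf(0))^{-1/2}$. By Lemma \ref{lem:zero}(ii), we can choose $t_0$ so that the distance is at most $\xi/2$ when $\theta=0$ and $t\ge t_0$. We may also assume that the rescaled intensity is at least $1/2$ on $[-200,200]$. For $t\in[t_0,4t_0]$ its moments $m_0,m_1,m_2$ are bounded.

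Now let $\theta\to0$. The system on $[0,x]$ contains a lethal particle with probability at most $\theta(2+m_0x)$. So $W_1$ and $G_1$ converge to their values at $\theta=0$, uniformly for bounded $x$. Cutting at a free point shows that $R_1$ and $L_1$ converge locally uniformly.

The bounds of Lemma \ref{lem:apriori} are uniform in small $\theta$, and its parts (i) and (ii) give $|M_1^u|\le C|u|^{1/2}e^{-20x}$. With \eqref{eq:invw}, these bounds make the ratios defining $N$ uniformly small in the remaining ranges: large $x$, small $|u|$ in the H\"older ratios, and large velocities in the ratios for $r$ and $E$. Hence the states converge in norm, uniformly in $t\in[t_0,4t_0]$.
\end{proof}

\section{Contraction}\label{sec:contract}

Call a state $X$ \emph{$\varepsilon$-close} if $\|X-X^*\|\le\varepsilon$. Throughout this section, $X$ and $X'$ are $\varepsilon$-close states of processes with parameters $\theta,\theta'\le\varepsilon$. The first has a regular intensity. The second either has a regular intensity or equals $X^*$. We apply to both a step with the same ratio $\lambda\in[0.49,0.51]$, and put
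\[
 \sigma=|\Delta g|+|\Delta\theta|+\max(\theta,\theta')N .
\]
We need one auxiliary norm, which uses the function $r$ of the first state. Let $N_*$ be the smallest constant for which
\[
 \iint|\Delta M^u_1(v,x)|\,r(v)\,dv\,dx\le N_*|u|^{1/4}\qquad(0<|u|\le1)
\]
and its mirror image hold. This section proves the following proposition.

\begin{proposition}\label{prop:contract}
There are absolute constants $A,K,\kappa,\varepsilon,C>0$ such that $\NN=N_0+\kappa N_1+\kappa^2N_*+\kappa^3N_2$ satisfies $\NN\le CN$ and
\[
 \NN^+\le0.97\,\NN+C\bigl(|\Delta g|+|\Delta\theta|\bigr).
\]
Moreover, $0\le z\le C\theta$ and $|\Delta z|\le C\sigma$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:stable} gives the claims about $z$. It also gives $r(v)\le Ce^{-8v}$, and hence $N_*\le CN_2$. Lemmas \ref{lem:row}, \ref{lem:slow}, and \ref{lem:tail} give
\begin{align*}
 N_0^+&\le0.95N_0+C\sigma, & N_1^+&\le0.95N_1+C(N_0+\sigma),\\
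 N_*^+&\le0.95N_*+C(N_1+\sigma), & N_2^+&\le0.95N_2+C(N_1+N_*+\sigma).
\end{align*}
This system is triangular, so $\NN^+\le0.96\,\NN+C\sigma$ for small $\kappa$. The last term of $\sigma$ is at most $\varepsilon\kappa^{-3}\NN$, and is absorbed by taking $\varepsilon$ small.
\end{proof}

The constants in Lemmas \ref{lem:conv}--\ref{lem:row} do not depend on $A$ or $K$. They determine $A$ in Lemma \ref{lem:tail}, and $A$ determines $K$ in Lemma \ref{lem:slow}. We decrease $\varepsilon$ finitely many times, which affects none of the other constants.

\subsection{Stability during one step}

\begin{lemma}\label{lem:conv}
Let $p\in\{3,4\}$ and $s\in[1,4]$, and let $\beta_s$ be the collision kernel built from $\omega_p$ in place of $W_s$.
\begin{enumerate}
\item[(i)] $\omega_p\omega_p\le C\omega_p$. If for each $y$ the intermediate velocity $w$ is restricted to a set of measure at most $\ell$, the bound improves to $C\ell\,\omega_p$.
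\item[(ii)] $\int_1^4(\beta_s\omega_p+\omega_p\beta_s)\,ds\le C\omega_p$.
\item[(iii)] $\beta_s\omega_p+\omega_p\beta_s\le Cx\,\omega_p$. If $\beta_s$ is restricted to relative velocities at most $\ell$, the bound $C\ell\,\omega_p$ also holds.
\item[(iv)] On $D_1$ we have $4\lambda^2\omega_p(\lambda u,\lambda v,4\lambda x)\le0.88\,e^{-(x+|v-u|)/2}\,\omega_p(u,v,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential factors multiply exactly. So for $0<y<x$, the product $\omega_p(u,w,y)\,\omega_p(w,v,x-y)$ is at most $C\omega_p(u,v,x)$ times
\[
 \bigl(y^{-1/4}+(x-y)^{-1/4}\bigr)\bigl((1+y+|w-u|)^{-3}+(1+x-y+|v-w|)^{-3}\bigr).
\]
This expression has a bounded integral in $(w,y)$, and its supremum over $w$ has a bounded integral in $y$. That proves (i). The substitution $y=(u-w)s$, or $x-y=(w-v)s$, reduces (ii) to (i). At fixed $s$ we have $(u-w)\,dw=y\,dy/s^2$, which gives (iii).

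For (iv), put $d=v-u$. The ratio of $4\lambda^2\omega_p(\lambda u,\lambda v,4\lambda x)$ to $\omega_p(u,v,x)$ is at most
\[
 4\lambda^2(4\lambda)^{-1/4}\exp\bigl(2.04|d|-8(1-\lambda)d-7.68x\bigr).
\]
The prefactor is below $0.88$. Since $d\ge-x$, the exponent is at most $-(x+|d|)/2$.
\end{proof}

\begin{lemma}\label{lem:stable}
For $t\in[1,4]$, both processes satisfy
\begin{equation}\label{eq:bounds}
 W_t\le C\omega_4,\quad |\partial_tW_t|\le C\omega_3,\quad r_t(u)+|\partial_tr_t(u)|\le Ce^{|u|},\quad |E_t|\le Cx^{-1/4}e^{|u|+|v|}.
\end{equation}
The absolute values of the differences satisfy the same bounds multiplied by $N_1+\sigma$. Furthermore,
\begin{equation}\label{eq:r0}
 0\le1-r_t(0)\le C\theta,\qquad|\Delta r_t(0)|\le C\sigma,
\end{equation}
and the first process satisfies
\begin{equation}\label{eq:rtail}
 r_t(u)\le Ce^{-8u}\qquad\text{for all }u .
\end{equation}
\end{lemma}

\begin{proof}
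Let $\chi\le1/2$ be a small constant. By Lemma \ref{lem:zero}(i), there is $A_0\ge1$ such that $W^*_s\le\chi\omega_4/2$ when $\max(|u|,|v|)>A_0$. Suppose for the moment that both processes satisfy
\begin{equation}\label{eq:boot}
 |W_s-W_s^*|\le\chi\omega_4/2\qquad\text{for }1\le s\le t .
\end{equation}
Let $\phi(t)$ be the supremum of $|\Delta W_s|/\omega_4$ over $s\le t$ and $D_s$. Subtract the two copies of \eqref{eq:W}, and split $B^\pm$ at relative velocity $2A_0$. The part below $2A_0$ is controlled by Lemma \ref{lem:conv}(iii). In the part above $2A_0$, the velocity shared by the two factors of $B^-W$ or $WB^+$ has absolute value greater than $A_0$. So the factor that is not a difference is at most $\chi$ times its weight. Lemma \ref{lem:conv}(i) and (ii) now give
\begin{equation}\label{eq:gronwall}
 \phi(t)\le N_1+C|\Delta\theta|+C(\chi+\varepsilon)\phi(t)+CA_0\int_1^t\phi(s)\,ds ,
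\end{equation}
with $C$ independent of $\chi$ and $A_0$. Fix $\chi$ with $C\chi\le1/4$. For small $\varepsilon$, Gronwall's inequality gives $\phi(t)\le C(N_1+|\Delta\theta|)$.

This argument can be run on $\{x\le x_0\}$ for any $x_0$, with the same constants. There $\phi$ is finite, because $W$ is bounded and $\omega_4$ is bounded below. It is also continuous, by Lemma \ref{lem:conv}(iii). Comparing either process with $X^*$ improves \eqref{eq:boot} to $|W_s-W^*_s|\le C\varepsilon\omega_4$. So \eqref{eq:boot} holds up to $t=4$. Letting $x_0\to\infty$ proves the bounds on $W$ and $\Delta W$. The bounds on their time derivatives follow from \eqref{eq:W} and Lemma \ref{lem:conv}, since $x\omega_4\le\omega_3$.

Next, \eqref{eq:G} and \eqref{eq:R} give
\begin{equation}\label{eq:E}
 \partial_tE=-HE+g\,l_t(v)\int_{(u-w)t\ge x}H_t(u,w)r_t(w)\,dw+\text{(mirror terms)} .
\end{equation}
With $d=u-w$ we have $B_t(u,w)\le Cd^{3/4}e^{-16d}$, and $|\Delta B_t|$ is at most $N_1+\sigma$ times this bound. For $y>0$,
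\begin{equation}\label{eq:psi}
 (x-y)^{-1/4}\ind\{y<x\}+\ind\{y\ge x\}\le x^{-1/4}\bigl(1+y^{1/4}+y^{1/4}|x-y|^{-1/4}\bigr).
\end{equation}
It follows that the operators in \eqref{eq:R} and \eqref{eq:E} are bounded for the weights in \eqref{eq:bounds}, and that their differences have norm at most $C(N_1+\sigma)$. Gronwall's inequality gives the rest of \eqref{eq:bounds} and its version for differences. Since $B^+(0,\cdot)=0$, we have $\partial_tr_t(0)=-\theta(B^-r_t)(0)$. This gives \eqref{eq:r0}.

Finally, let $\varphi(u)=e^{-8u}$. For $u>A_0$ we have $(W_1\varphi)(u)\le\chi\,(\omega_4\varphi)(u)\le\varphi(u)/2$. For $u\le A_0$ we have $r\le C\varphi$ by \eqref{eq:bounds}. On the half-line there is almost surely a living Poisson particle with velocity at most $A_0$. Decomposing at the first one gives, on $(A_0,\infty)$,
\[
 r=\sum_{n\ge0}\bigl(W_1\ind_{(A_0,\infty)}\bigr)^nW_1\ind_{(-\infty,A_0]}\,r\le C\varphi .
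\]
Since $r_t\le r$, this proves \eqref{eq:rtail}.
\end{proof}

\subsection{Changing the velocity of a slow particle}

Let $J_t(u)=\int_1^t(B^-_sr_s)(u)\,ds$. Then $\theta J_t(u)$ is the loss in $r(u)$ caused by faster particles.

\begin{lemma}\label{lem:row}
For $|u|\le1$ and $t\in[1,4]$,
\begin{equation}\label{eq:J}
 |J_t(u)-J_t(0)|\le C|u|^{1/4},\qquad\bigl|\Delta\bigl(\theta J_t(u)-\theta J_t(0)\bigr)\bigr|\le C\sigma|u|^{1/4}.
\end{equation}
Moreover,
\begin{align}
 N_*^+&\le0.95N_*+C(N_1+\sigma),\label{eq:Nstar}\\
 N_2^+&\le0.95N_2+C(N_1+N_*+\sigma).\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:J}]
Fix $u$, and write $\omega=\omega_3(0,\cdot,\cdot)$. This weight is comparable to $\omega_3(u_\pm,\cdot,\cdot)$. For functions $h_s(w,y)$ and $F_s(w,y)$, define
\[
 I^\pm_t[h,F]=\iint\ind\{w<-|u_\pm|,\ 1<T_\pm<t\}\,h_{T_\pm}(w,y)\,F_{T_\pm}(w,y)\,dw\,dy,
 \qquad T_\pm=\frac y{u_\pm-w}.
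\]
We use two choices of $F_s(w,y)$, namely $r_s(w)$ and $W_s(w,v,x-y)$. With $h=W(u_\pm,\cdot,\cdot)$ they give $J_t(u_\pm)$ and $\int_1^t(B^-W)(u_\pm,v,x)\,ds$, respectively.

For $h_t$ supported on $\{(v,x):(u_+,v,x)\in D_t\}$, define on the same set
\[
 (\A h)_t=\int_1^th_sQ_s\,ds+(1-\theta)I_t^+[h,W],\qquad Q=(1-\theta)B^++\theta BW .
\]
The operator $\A$ is linear and positive. The splitting used for \eqref{eq:gronwall}, now with $p=3$, shows that
\begin{equation}\label{eq:lin}
 |h|\le\omega+\A|h|\quad\text{implies}\quad|h|\le C\omega,
\end{equation}
provided $h/\omega$ is bounded for bounded $x$. Applying this to partial sums of $\sum_n\A^n|h^0|$ shows that, whenever $h^0/\omega$ is bounded, the equation $h=h^0+\A h$ has the unique solution $\sum_n\A^nh^0$.

Let $k=W(u_-,\cdot,\cdot)$, and let $S_s=\{(w,y):(u_--w)s\le y<(u_+-w)s\}$. Subtracting \eqref{eq:W} at $u_-$ from \eqref{eq:W} at $u_+$ gives
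\begin{equation}\label{eq:Meq}
 M^u=M^u_1+\A M^u+e,\qquad
 e_t=(1-\theta)\bigl(I^+_t[k,W]-I^-_t[k,W]\bigr)-\int_1^t(k_s\ind_{S_s})Q_s\,ds .
\end{equation}
We claim that $|e_t|\le C|u|^{1/2}\omega$.

The product $(k_s\ind_{S_s})B^+_s$ vanishes when $x\ge(u_+-v)s$, which holds on our domain. For fixed $y$, the set $S_s$ confines $w$ to an interval of length $|u|$. Since $BW\le C\omega_3$, Lemma \ref{lem:conv}(i) bounds the last term of $e_t$ by $C|u|\omega$.

To compare $I^+$ and $I^-$, discard the points $(w,y)$ for which $|w|\le2|u|^{1/2}$, $w+y\in[u_-,u_+]$, or $w+y/t\in[u_-,u_+]$. For fixed $y$ this removes a set of $w$ of measure at most $6|u|^{1/2}$. By Lemma \ref{lem:conv}(i), these points contribute at most $C|u|^{1/2}\omega$. At the remaining points the two indicators agree. Where they equal one,
\[
 0\le T_--T_+=\frac{T_-|u|}{u_+-w}\le2|u|^{1/2}.
\]
For $y<x$ and $s\in[T_+,T_-]$, both $(u_-,w,y)$ and $(w,v,x-y)$ lie in $D_s$. So the bound on $\partial_tW$ in \eqref{eq:bounds} applies to both factors, and Lemma \ref{lem:conv}(i) proves the claim. The same argument gives $|I^+_t[k,r]-I^-_t[k,r]|\le C|u|^{1/2}$.

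These error terms are multilinear in $W$ and $r$, and we estimated them using only \eqref{eq:bounds}. Their differences therefore obey the same bounds multiplied by $N_1+\sigma$.

Now \eqref{eq:lin}, \eqref{eq:Meq}, and Lemma \ref{lem:zero}(i) give $|M^u_t|\le C|u|^{1/4}\omega$ for both processes. Let $\A$ be the operator of the first process. Then
\[
 \Delta M^u=\Delta M^u_1+\A\,\Delta M^u+(\Delta\A)M'^u+\Delta e .
\]
Let $h\ge0$ be the solution of $h=|\Delta M^u_1|+\A h$. By \eqref{eq:lin},
\begin{equation}\label{eq:DM}
 |\Delta M^u_t|\le h_t+C(N_1+\sigma)|u|^{1/4}\omega,\qquad h_t\le CN_2|u|^{1/4}\omega .
\end{equation}
Both bounds in \eqref{eq:J} now follow from
\[
 J_t(u_+)-J_t(u_-)=I^+_t[M^u,r]+I^+_t[k,r]-I^-_t[k,r].\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:Nstar}]
We show that $\iint h_4r_4\le\iint h_1r_1$. For each $(v,x)$, integrate $\partial_s(h_sr_s)$ from time $1$ until time $4$ or until $(u_+,v,x)$ leaves $D_s$, whichever comes first. Then integrate over $(v,x)$. All the integrals converge by \eqref{eq:rtail} and \eqref{eq:DM}. Writing $j_s(w)=(u_+-w)_+\,h_s(w,(u_+-w)s)$, we obtain
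\begin{align*}
 \iint h_4r_4+\int_1^4\!\!\int j_sr_s\,dw\,ds
 &=\iint h_1r_1+\int_1^4\!\!\iint h_s\,(Q_sr_s+\partial_sr_s)\,dv\,dx\,ds\\
 &\qquad+(1-\theta)\int_1^4\!\!\int_{w<-u_+}j_s\,(W_sr_s)\,dw\,ds .
\end{align*}
By \eqref{eq:RW} we have $Wr=r$. So the last term is at most the second term on the left. Also $Qr=Hr=-\partial_sr$, so the middle term on the right vanishes. This proves the inequality.

Apply it with $\lambda u$ in place of $u$. The Jacobian of the rescaling cancels the factor $4\lambda^2$ in \eqref{eq:step}. Hence \eqref{eq:DM} and \eqref{eq:rtail} give
\[
 N_*^+\le(1+C\varepsilon)\lambda^{1/4}N_*+C(N_1+\sigma),
\]
and $\lambda^{1/4}<0.85$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:N2}]
Consider $(v,x)$ in the new units. If $x+|v|$ exceeds a large constant, the required bound follows from \eqref{eq:DM} and Lemma \ref{lem:conv}(iv). It remains to estimate $h_4(v,x)$ for bounded $(v,x)$.

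After integrating in time, each application of $\A$ is dominated by multiplication with the kernel $C\omega_4\ind_{D_1}$. The $n$th power of this kernel at $(w,v,x)$ is at most $C^ne^{8(v-w)}x^{3n/4-1}/\Gamma(3n/4)$. Summing over $n$ gives
\[
 h_4(v,x)\le h_1(v,x)+C\int_0^x\!\!\int_{-x}^{v+x}h_1(w,y)\,(x-y)^{-1/4}\,dw\,dy .
\]
For small $\varepsilon$, the function $r$ is bounded below on this range of $w$, by Lemma \ref{lem:zero}(i). Split the integral at $x-y=\zeta$. The last term is then at most
\[
 C|u|^{1/4}\bigl(\zeta^{1/2}N_2+\zeta^{-1/4}N_*\bigr).
\]
The weight $\omega$ is bounded below on our region, and $h_1\le N_2|u|^{1/4}\omega$. Fixing a small $\zeta$, we get $h_4\le(1.01N_2+CN_*)|u|^{1/4}\omega$ there. Now \eqref{eq:DM} and Lemma \ref{lem:conv}(iv) complete the proof.
\end{proof}

\subsection{Bounded and unbounded velocities}

\begin{lemma}\label{lem:slow}
For each $A$ there is $K$ such that $N_0^+\le0.95N_0+C\sigma$ for small $\varepsilon$.
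\end{lemma}

\begin{proof}
Write $m=\max(|u|,|v|)$ and $\Phi_t(m)=\exp(Kmt^{1/4})$. Below, $C_A$ depends on $A$ but not on $K$. By \eqref{eq:R},
\begin{equation}\label{eq:rdiff}
 r_t(u)-r_t(0)=r_1(u)-1-\int_1^t(B^+_sr_s)(u)\,ds-\theta\bigl(J_t(u)-J_t(0)\bigr).
\end{equation}
The kernel $B^+(u,w)$ is supported on $|w|<u$, so $(B^+r)(u)\le C_A|u|^{7/4}$ for $|u|\le A$. With \eqref{eq:J} and \eqref{eq:bounds}, this shows that $|r_t(u)-r_t(0)|\le C|u|^{1/4}$ for $|u|\le A$, for both processes.

Let $n<\infty$ be the smallest constant such that
\[
 |\Delta r_t(u)-\Delta r_t(0)|\le n|u|^{1/4}\Phi_t(|u|),\qquad|\Delta E_t|\le nx^{-1/4}\Phi_t(m)
\]
and their mirror images hold for $m\le A$ and $t\in[1,4]$. We have $G_t=g\,r_t(u)l_t(v)+E_t$. Computing $B$ from $G$ and using \eqref{eq:r0}, we find
\[
 |\Delta B^+_t(u,w)|\le C_A(n+\sigma)(u-w)^{3/4}\,\Phi_t(|u|)\qquad\text{for }|w|<u\le A .
\]
It follows that
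\[
 |\Delta(B^+_tr_t)(u)|\le C_A(n+\sigma)\,|u|\,\Phi_t(|u|)\,|u|^{1/4}.
\]
In the same way, using \eqref{eq:psi}, the differences of the terms in \eqref{eq:E} without a factor $\theta$ are at most
\[
 C_A(n+\sigma)\,m\,\Phi_t(m)\,x^{-1/4}.
\]
Here we use that these terms involve no speed larger than $m$. The terms with a factor $\theta$ contribute at most $C_A\sigma x^{-1/4}$ to $\Delta E_t$, by Lemma \ref{lem:stable}. They contribute at most $C_A\sigma|u|^{1/4}$ to the difference of \eqref{eq:rdiff}, by \eqref{eq:J} for $|u|\le1$ and by Lemma \ref{lem:stable} otherwise.

Since $\int_1^tm\Phi_s(m)\,ds\le12\Phi_t(m)/K$, integration in time gives
\[
 n\le N_0+\frac{C_A}{K}\,n+C_A\sigma .
\]
Fix $K$ so large that $n\le1.01N_0+C\sigma$.

We now rescale. Note that $\Phi_4(\lambda m)\le e^{Km}$ and
\[
 r^+(u)-1=\bigl(r_4(\lambda u)-r_4(0)\bigr)/r_4(0).
\]
By \eqref{eq:r0}, the denominator costs a factor $1+C\varepsilon$ and an error $C\sigma|u|^{1/4}$. The bound for $r$ gains a factor $\lambda^{1/4}<0.85$. The bound for $E$ gains a factor $4\lambda^2(4\lambda)^{-1/4}<0.88$.
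\end{proof}

\begin{lemma}\label{lem:tail}
If $A$ is large enough, then $N_1^+\le0.95N_1+C(N_0+\sigma)$ for small $\varepsilon$.
\end{lemma}

\begin{proof}
Consider first $r$ and $E$. If one of the velocities exceeds $A$ in absolute value, Lemma \ref{lem:stable} bounds the ratios defining $N_1^+$ by $Ce^{-0.49A}(N_1+\sigma)$. This suffices for large $A$. Otherwise the ratios are at most $CN_0^+$, and Lemma \ref{lem:slow} applies.

For $W^+(u,v,x)$ we choose large constants $A_1$, then $A_2$, then $A\ge A_2+2A_1$, and distinguish three cases.

If $x+|v-u|\ge A_1$, then Lemmas \ref{lem:stable} and \ref{lem:conv}(iv) give $|\Delta W^+|\le Ce^{-A_1/2}(N_1+\sigma)\omega_4$. This suffices for large $A_1$.

Suppose $x+|v-u|<A_1$ and $|u|\ge A_2$. All speeds occurring in \eqref{eq:W} at $(\lambda u,\lambda v,4\lambda x)$ are at least $\lambda(A_2-5A_1)$. At such speeds, $W_t/\omega_4\le W^*_t/\omega_4+C\varepsilon$ is as small as we wish for large $A_2$ and small $\varepsilon$. Every term in the difference of \eqref{eq:W} contains such a factor. So we can arrange that $|\Delta W_4-\Delta W_1|\le0.01(N_1+\sigma)\omega_4$ at this point. Lemma \ref{lem:conv}(iv) then gives $|\Delta W^+|\le0.9(N_1+\sigma)\omega_4$.

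In the remaining case, iterate \eqref{eq:GW} for the rescaled kernels:
\[
 W^+=\sum_{n\ge1}(-1)^{n-1}(G^+)^n,\qquad G^+=g^+r^+(u)l^+(v)+E^+ .
\]
Only speeds up to $A$ and lengths up to $A_1$ occur in this series. In that range,
\[
 G^+\le Cx^{-1/4},\qquad|\Delta G^+|\le C\bigl(N_0^++|\Delta g^+|\bigr)x^{-1/4}.
\]
The $n$-fold convolution of $x^{-1/4}$ is $\Gamma(3/4)^nx^{3n/4-1}/\Gamma(3n/4)$. So the series converges, and $|\Delta W^+|\le C(N_0^++|\Delta g^+|)\omega_4$. Finally, $|\Delta g^+|\le C\sigma$ by \eqref{eq:step} and \eqref{eq:r0}, and Lemma \ref{lem:slow} bounds $N_0^+$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that the rescaled process stays near $X^*$, and then that it converges. All constants from Proposition \ref{prop:contract} are now fixed.

\begin{lemma}\label{lem:trap}
There is an absolute constant $\varepsilon_1>0$ with the following property. For each regular $f$ there are $t_1,\theta_f>0$ such that $X(t,g)$ is $\varepsilon$-close whenever $\theta\le\theta_f$, $t\ge t_1$, and $|\log g|\le\varepsilon_1$.
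\end{lemma}

\begin{proof}
Let $\theta\le\varepsilon_2\le\varepsilon_1\le\varepsilon$. Call a state $X$ \emph{good} if it is $\varepsilon$-close, $\NN(X,X^*)\le\varepsilon_1$, and $|g-1|\le\varepsilon_2$. Given a good state and a number $g^+$ with $|\log g^+|\le\varepsilon_1$, take the step with $4\lambda^2=e^zg^+/g=1+O(\varepsilon_1)$. Proposition \ref{prop:contract} gives
\[
 \NN(X^+,X^*_{4\lambda^2})\le0.97\varepsilon_1+C\varepsilon_2 .
\]
By Lemma \ref{lem:zero}(ii), $\|X^*_g-X^*\|\to0$ as $g\to1$. Since $N\le\kappa^{-3}\NN$, we can fix $\varepsilon_1$ so that $X^+$ is always $\varepsilon$-close.

If $g^+=1$, then $4\lambda^2=1+O(\varepsilon_2)$. For a fixed first state, $\NN$ satisfies the triangle inequality and is at most $CN$. So we can fix $\varepsilon_2$ such that $X^+$ is good again in this case.

For small $\theta$, Lemma \ref{lem:entry} supplies a good state at every time in some interval $[t_0,4t_0]$. By induction there is one at every later time. Take $t_1=4t_0$.
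\end{proof}

\begin{lemma}\label{lem:converge}
After decreasing $\theta_f$ if necessary, $\|X(t,1)-X_\theta\|=O(t^{-\nu_0})$ for $\theta\le\theta_f$. Here $\nu_0>0$ is absolute, and the limit $X_\theta$ does not depend on $f$.
\end{lemma}

\begin{proof}
Take two processes covered by Lemma \ref{lem:trap}, with a common $t_1$, and take times $s,s'\ge t_1$. Put
\[
 z_i=\log\bigl(Z_{4^is}/Z_{4^{i+1}s}\bigr),\qquad z'_i=\log\bigl(Z'_{4^is'}/Z'_{4^{i+1}s'}\bigr),
 \qquad d_n=\|X(4^ns,1)-X'(4^ns',1)\| .
\]
Fix $n$. The states $X(4^js,1)$, $0\le j\le n$, are linked by steps with ratios $\lambda_j=e^{z_j/2}/2$. The same ratios link the states $X'(4^js',g_j)$, where
\[
 \log g_j=\sum_{i=j}^{n-1}(z'_i-z_i).
\]
Suppose that $\sum_{i<n}|z_i-z_i'|\le\varepsilon_1$. Then all these states are $\varepsilon$-close. Iterating Proposition \ref{prop:contract} and exchanging the order of summation gives
\begin{equation}\label{eq:compare}
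 d_n\le C\Bigl(0.97^n+\sum_{i<n}0.97^{\,n-i}|z_i-z'_i|+|\Delta\theta|\Bigr).
\end{equation}

Now let $\theta=\theta'$. Proposition \ref{prop:contract} also gives $|z_i-z_i'|\le C\theta d_i$. If $\theta$ is below an absolute constant, induction on $n$ in \eqref{eq:compare} yields $d_n\le2C\cdot0.98^n$. At each stage the induction hypothesis gives $\sum_{i<n}|z_i-z'_i|=O(\theta)\le\varepsilon_1$, so \eqref{eq:compare} does apply.

The times $s,s'\ge t_1$ were arbitrary. Taking the two processes equal shows that $X(t,1)$ is Cauchy at the stated rate. Taking different intensities shows that the limits agree.
\end{proof}

Let $\theta_*$ be the threshold for the uniform density on $[-1,1]$, and require $\theta_f\le\theta_*$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $U(X)=(B_1^-r)(0)+(lB_1^+)(0)$. By \eqref{eq:R} and rescaling,
\[
 -t\,\partial_t\log Z_t=\theta\,U(X(t,1)).
\]
The functional $U$ is bounded and Lipschitz on $\varepsilon$-close states. So Lemma \ref{lem:converge} gives
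\[
 Z_t=C_0t^{-\gamma}\bigl(1+O(t^{-\nu_0})\bigr),\qquad\gamma=\gamma(\theta)=\theta\,U(X_\theta),
\]
with $C_0>0$. Let $\delta_t=(tZ_t)^{-1/2}$, and let $r$ and $l$ belong to $X(t,1)$. By \eqref{eq:corr},
\[
 \rho(t)=\frac1{t\delta_t}\int r(v)l(v)\,dv,\qquad
 \bar v(t)=\delta_t\,\frac{\int|v|\,r(v)l(v)\,dv}{\int r(v)l(v)\,dv}.
\]
By \eqref{eq:bounds}, \eqref{eq:rtail}, and their mirror images, $rl\le Ce^{-7|v|}$. By Lemma \ref{lem:converge}, $rl$ differs from its limit by $O(t^{-\nu_0}e^{2|v|})$. Hence both integrals converge with error $O(t^{-\nu_0/2})$. Their limits are positive, because the limits of $r$ and $l$ are near one for small $v$. This proves (i) with $\alpha=(1+\gamma)/2$ and $\beta=(1-\gamma)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Work in the units of $X(t,1)$. By Proposition \ref{prop:factor}, the velocities and initial spacings of a typical living particle and its next $n$ living neighbors have joint density
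\[
 \frac1{\int rl}\;l(v_0)\prod_{i=1}^nW(v_{i-1},v_i,x_i)\;r(v_n).
\]
This converges pointwise by Lemma \ref{lem:converge}. By Lemma \ref{lem:stable} it is at most
\[
 C^{n+1}e^{-7\max(v_0,0)-7\max(-v_n,0)}\prod_{i=1}^nx_i^{-1/4}e^{-8x_i}(1+|v_i-v_{i-1}|)^{-4}.
\]
This bound is integrable, since integrating the first exponential over a common shift of the velocities gives at most $C(1+|v_n-v_0|)$. So the densities converge in $L^1$.

The limit describes a stationary Markov chain with transition density $W(u,v,x)r(v)/r(u)$, computed from $X_\theta$. The gaps between the living particles are $x_i+v_i-v_{i-1}$. Finally, $\bar v(t)/\delta_t$ and $t\delta_t\rho(t)$ converge to positive constants that depend only on $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Apply \eqref{eq:compare} to the uniform density with parameters $\theta,\theta'\le\theta_*$, and let $s=s'\to\infty$. Then $z_i-z'_i\to\Delta\gamma\log4$. For every $n$ with $n|\Delta\gamma|\log4<\varepsilon_1$ we get
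\[
 \|X_\theta-X_{\theta'}\|\le C\bigl(0.97^n+|\Delta\gamma|+|\Delta\theta|\bigr).
\]
The infimum of $0.97^n$ over these $n$ is at most $C|\Delta\gamma|$. Also, $\gamma=\theta U(X_\theta)$ gives
\[
 |\Delta\gamma|\le C|\Delta\theta|+C\theta_*\|X_\theta-X_{\theta'}\|.
\]
After decreasing $\theta_*$, we conclude that $\|X_\theta-X_{\theta'}\|\le C|\Delta\theta|$. By Lemma \ref{lem:zero}(ii), the limit for $\theta=0$ is $X^*$. Therefore
\begin{equation}\label{eq:slope}
 \alpha(\theta)-\alpha(\theta')=\bigl(\alpha_1+O(\max(\theta,\theta'))\bigr)(\theta-\theta'),\qquad\alpha_1=\tfrac12U(X^*).
\end{equation}

It remains to evaluate $\alpha_1$. A particle moving left cannot be caught from the right by a slower one, so $r^*(-w)=1$ for $w>0$. By symmetry,
\[
 \alpha_1=\int_0^\infty w\,G^*_1(0,-w,w)\,dw .
\]
Only interior particles of speed less than $w$ matter here, and their number is Poisson with mean $2w^2$. Let $p_n$ be the probability, for $\theta=0$, that the ends $(0,0)$ and $(1,-1)$ are alive at time $1$ when there are $n$ independent uniform particles in $(0,1)\times(-1,1)$. Conditioning on the number of particles and rescaling gives
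\begin{equation}\label{eq:alpha1}
 \alpha_1=\sum_{n\ge0}p_n\int_0^\infty we^{-2w^2}\frac{(2w^2)^n}{n!}\,dw=\frac14\sum_{n\ge0}p_n .
\end{equation}
We have $p_0=1$ and $p_1=1/4$. For $n\ge1$, the right end survives only if it has no collision. Then every interior particle must lead, through a chain of slower and slower particles, to the left end before time $1$. So each particle $(y,w)$ has $|w|>y$, and the slowest one moves left. Thus $p_n\le2^{-n-1}$, and $5/16\le\alpha_1\le3/8$.

Since $\alpha(0)=1/2$, \eqref{eq:slope} now proves (iii) for small $\theta_*$.
\end{proof}

\end{document}
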